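\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}

\title[Rigidity of convex hypersurfaces in hyperbolic $n$-space]{Rigidity of Convex Hypersurfaces with Circle-Type Ideal Boundary in Hyperbolic $n$-Space}
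\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we consider convex bodies in hyperbolic $n$-space, not assumed compact or smooth, whose ideal boundaries have only round balls and points as components. Zhao's rigidity theorem for such bodies concerns $n=3$ and countably many components. We prove that for $n\geq5$ every intrinsic isometry between the boundaries of two such bodies is induced by an ambient isometry, with no restriction on the number of components or on their measure. Unless the first body is a half-space, the second may be an arbitrary convex body. For $n=4$ we prove rigidity when there are countably many components. Both results come from a structure theorem for all convex bodies in dimension $n\geq4$: the set where an intrinsic isometry fails to be a local congruence is either empty or contains a complete totally geodesic subspace of dimension $n-3$. The main tool is a slicing construction that lowers the dimension of an isometric pair of convex hypersurfaces and preserves both convexity and isometry.
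\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\HH^n$ be hyperbolic $n$-space and $\Sph^{n-1}$ its sphere at infinity. A \emph{convex body} is a closed convex proper subset $X\subset\HH^n$ with nonempty interior. It need not be compact. Its \emph{ideal boundary} $\Lambda(X)$ is the set of its limit points in $\Sph^{n-1}$. A compact subset of $\Sph^{n-1}$ is \emph{of circle type} if each of its components is a point or a closed round ball. An \emph{intrinsic isometry} is a homeomorphism that preserves the lengths of curves.

In their version of the Weyl problem, Luo and Wu \cite{LuoWu} conjectured that a complete planar surface of curvature at least $-1$ has exactly one convex realization in $\HH^3$ with ideal boundary of circle type. The uniqueness half of this conjecture makes sense in every dimension.

\begin{problem}\label{prob}
Let $X_1,X_2\subset\HH^n$ be convex bodies with ideal boundaries of circle type. Is every intrinsic isometry $\partial X_1\to\partial X_2$ the restriction of an isometry of $\HH^n$?
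\end{problem}

For $n=3$, the two main theorems of Zhao \cite{Zhao} state that the answer is yes if the ideal boundaries have countably many components, or if they consist of finitely many disks and a set of length zero. We show that from dimension five on no condition of this kind is needed, and that it is enough to make an assumption on one of the two bodies.

\begin{theorem}\label{thm:main1}
Let $n\geq5$, and let $X_1,X_2\subset\HH^n$ be convex bodies with ideal boundaries of circle type. Then every intrinsic isometry $\partial X_1\to\partial X_2$ is the restriction of an isometry of $\HH^n$ taking $X_1$ to $X_2$. If $X_1$ is not a half-space, the same holds for an arbitrary convex body $X_2$.
\end{theorem}

In dimension four we keep the countability hypothesis. Thus, for convex bodies, the statement of \cite[Theorem 1.1]{Zhao} holds in every dimension $n\geq4$.

\begin{theorem}\label{thm:main2}
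Let $X_1,X_2\subset\HH^4$ be convex bodies whose ideal boundaries are of circle type and have at most countably many components. Then every intrinsic isometry $\partial X_1\to\partial X_2$ is the restriction of an isometry of $\HH^4$ taking $X_1$ to $X_2$.
\end{theorem}

Both theorems rest on a result with no hypothesis at infinity. The \emph{bending locus} of an intrinsic isometry $F$ is the set of points that have no neighborhood on which $F$ agrees with an isometry of $\HH^n$. A \emph{$k$-plane} is a complete totally geodesic subspace of dimension $k$.

\begin{theorem}\label{thm:structure}
Let $n\geq4$, let $X_1,X_2\subset\HH^n$ be arbitrary convex bodies, and let $Z$ be the bending locus of an intrinsic isometry $F:\partial X_1\to\partial X_2$.
\begin{enumerate}
\item Every point of $Z$ is the center of a totally geodesic $(n-3)$-dimensional disk in $\partial X_1$ on which $F$ preserves the distance of $\HH^n$.
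\item If $Z$ is nonempty, then it contains an $(n-3)$-plane.
\end{enumerate}
\end{theorem}

\begin{remark}
The dimension $n-3$ is optimal. Write $\RR^{1,n}=\RR^{1,n-3}\oplus\RR^3$ and intersect the hyperboloid with $\RR^{1,n-3}\times K$, where $K$ is the cone over a small convex spherical quadrilateral. Flexing the quadrilateral gives an intrinsic isometry whose bending locus consists of four halves of $(n-2)$-planes with a common boundary, no two of them opposite. The exception of half-spaces in Theorem \ref{thm:main1} is also necessary, since a hyperplane can be bent into the boundary of a wedge.
\end{remark}

\begin{remark}
We do not settle Problem \ref{prob} for $n=4$ and uncountably many components. Proposition \ref{prop:perfect} shows that in a counterexample the bending locus would have to accumulate on a perfect set of ends. We also do not treat convex sets with empty interior, which enter \cite{LLR,Zhao} through their metric doubles.
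\end{remark}

\subsection{Background and applications}

Pogorelov \cite{Pogorelov} proved that closed convex surfaces in $\RR^3$ are determined by their intrinsic metrics. The hyperbolic counterpart, which is the only rigidity theorem we use, was completed by Milka.

\begin{theorem}[Pogorelov \cite{Pogorelov}, Milka \cite{Milka}]\label{thm:Milka}
Every intrinsic isometry between the boundaries of two compact convex bodies in $\HH^3$ is the restriction of an isometry of $\HH^3$.
\end{theorem}

For noncompact bodies in $\HH^3$, Luo, Luo, and Rao \cite{LLR} treated ideal boundaries of length zero, and Zhao \cite{Zhao} added disk components. The existence half of the Luo--Wu conjecture is studied in \cite{LuoWu,Zhao2}.

For $n\geq4$, the Beez--Killing theorem says that a smooth hypersurface is rigid where its second fundamental form has rank at least three. Sacksteder \cite{Sacksteder} and Dajczer and Gromoll \cite{DG} obtained global results for smooth Euclidean hypersurfaces from the completeness of the leaves of relative nullity, and Theorem \ref{thm:structure} is a nonsmooth substitute for that mechanism. Sen'kin \cite{Senkin,Senkin2} proved that $C^1$ convex hypersurfaces in Euclidean space are rigid if they are closed, and locally rigid near points of strict convexity. Borisenko \cite{Borisenko1,Borisenko2} removed the smoothness assumption and treated all spaces of constant curvature. These are the closest earlier results in higher dimensions, and Proposition \ref{prop:balanced} recovers them in $\HH^n$. They give no information on the convex hull of a closed set at infinity, whose boundary has no point of strict convexity.

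Theorem \ref{thm:structure} also applies to ideal boundaries that are far from circle type.

\begin{corollary}\label{cor:nosphere}
Let $n\geq5$, and let $X_1\subset\HH^n$ be a convex body whose ideal boundary has connected complement and contains no round $(n-4)$-sphere. Then every intrinsic isometry from $\partial X_1$ onto the boundary of a convex body is the restriction of an isometry of $\HH^n$.
\end{corollary}

For example, the ideal boundary may be any Jordan curve other than a round circle. In $\HH^3$, such curves give Thurston's examples of nonrigid convex hulls; see \cite{LLR}. For convex hulls, Theorem \ref{thm:main1} takes the following form.

\begin{corollary}\label{cor:hull}
Let $n\geq5$, and let $\Lambda_1,\Lambda_2\subsetneq\Sph^{n-1}$ be compact sets, neither of which lies in a round $(n-2)$-sphere. Suppose that $\Lambda_1$ is of circle type and is not a single ball. If the boundaries of the hyperbolic convex hulls of $\Lambda_1$ and $\Lambda_2$ are intrinsically isometric, then a M\"obius transformation takes $\Lambda_1$ to $\Lambda_2$.
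\end{corollary}

This includes Cantor sets of positive volume, whereas for $n=3$ the authors of \cite{LLR} expect rigidity to fail for some Cantor sets. A related gain in rigidity with the dimension appears in the discrete Liouville theorem of Pinkall and Springborn \cite{PS}.

\subsection{Idea of the proof and organization of the paper}

Choose a hyperplane for each of the two hypersurfaces. Consider the set of points $x$ such that $x$ and $F(x)$ have opposite signed distances to their hyperplanes. The orthogonal projections of this set and of its image are isometric hypersurfaces of $\HH^{n-1}$. Our main estimate shows that both are convex, provided that the normal directions of the hyperplanes point into the bodies. We then show that bending of $F$ is detected by these slices. Induction on $n$, starting from Theorem \ref{thm:Milka}, gives a maximum principle for the intersection of the bending locus with any $4$-plane, and Theorem \ref{thm:structure} follows.

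For $n\geq5$, an $(n-3)$-plane has connected ideal boundary, which yields Theorem \ref{thm:main1}. For $n=4$, a geodesic can join two different components. As in \cite{Zhao}, we then use countability to find an isolated component, and we surround it by a compact slice.

\begin{remark}
The argument of \cite{Zhao} passes to Euclidean space by the Pogorelov map, whose first component sends $x\in\partial X_1$ to $2(x_1,\dots,x_n)/(x_0+F(x)_0)$. It relies on the statement \cite[Section 2.2]{Zhao} that the image is locally convex with respect to the origin when $e=(1,0,\dots,0)$ is interior to both bodies. We avoid this map because that statement fails in hyperbolic space. Let $X_1$ be a half-space, and let $F$ fix one half of $\partial X_1$ and rotate the other half slightly towards $e$. Then $F(x)_0=x_0$ on the first half and $F(x)_0<x_0$ on the second. So the first half is sent into an affine hyperplane, and the second half to the side of that hyperplane not containing the origin. This example concerns only the intermediate statement and does not contradict the main theorems of \cite{LLR,Zhao}. No result of those papers is used below.
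\end{remark}

Section \ref{sec:prelim} collects facts on convex hypersurfaces and on the bending locus. Section \ref{sec:slicing} develops the slicing construction. Theorem \ref{thm:structure} is proved in Section \ref{sec:structure}, and the other results in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex hypersurfaces and locally convex surfaces}

Throughout, $n\geq3$. We use the hyperboloid model $\HH^n=\{x\in\RR^{1,n}:\ip xx=-1,\ x_0>0\}$, with distance $d$. Points of $\HH^n\cup\Sph^{n-1}$ are identified with rays in the closed future cone, and hence with points of the closed Klein ball, where convex hulls are taken. Maps defined on subsets of $\HH^n$ are extended to the cones over these sets by positive homogeneity. If $X$ is a convex body, radial projection from an interior point is a homeomorphism $\partial X\cup\Lambda(X)\to\Sph^{n-1}$ that fixes $\Lambda(X)$.

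\begin{lemma}\label{lem:connected}
Let $\Lambda\subset\Sph^{n-1}$ be of circle type, and let $B$ be an open round ball or the whole sphere. Then $B\setminus\Lambda$ is connected.
\end{lemma}

\begin{proof}
By the Phragm\'en--Brouwer property \cite[Chapter II]{Wilder}, if a closed subset of $\RR^{n-1}$ or $\Sph^{n-1}$ separates two points, then so does one of its components. A component of $\Lambda\cap B$ lies in a component $D$ of $\Lambda$, and $B\setminus D$ is connected.
\end{proof}

Consequently, the space of ends of $\Sph^{n-1}\setminus\Lambda$ is naturally homeomorphic to the space of components of $\Lambda$. We also need the compact case of van Heijenoort's theorem.

\begin{theorem}[\cite{vH}]\label{thm:vH}
Let $S$ be a closed connected surface. Suppose that $\iota:S\to\RR^3$ maps a neighborhood of each point homeomorphically onto an open subset of the boundary of a three-dimensional convex set. Then $\iota$ is a homeomorphism onto the boundary of a compact three-dimensional convex set.
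\end{theorem}

A \emph{convex hypersurface} is an open subset $M$ of the boundary of a convex body $X$. We write $d_M$ for its path metric. For $x\in M$, let
\[
\cN(x)=\{\nu:\ip\nu\nu=1,\ \ip x\nu=0,\ \ip y\nu\geq0\text{ for all }y\in X\}
\]
be the set of inner unit normals at $x$. It is compact and depends upper semicontinuously on $x$. A vector $p\in\RR^{1,n}$ is \emph{inward} at $x$ if $\ip p\nu>0$ for all $\nu\in\cN(x)$. Equivalently, $x+tp$ is interior to the cone over $X$ for small $t>0$. This is an open condition on $(x,p)$. Some element of $\cN(x)$ is inward, namely the normalization of the shortest vector in the linear convex hull of $\cN(x)$.

The next lemma is classical. Its second part is a form of Liberman's lemma \cite{Liberman}.

\begin{lemma}\label{lem:Liberman}
Let $M\subset\partial X$ be a convex hypersurface.
\begin{enumerate}
\item For each $m\in M$, we have $d_M(m,c)/d(m,c)\to1$ as $c\to m$ in $M$.
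\item Let $\gamma:[0,l]\to\partial X$ be a unit-speed shortest path in $\partial X$, and let $\alpha,\beta>0$. Define $\kappa>0$ and $t_0\in[0,l]$ by
\begin{equation}\label{eq:kappa}
\alpha(1,0)+\beta(\cosh l,\sinh l)=\kappa(\cosh t_0,\sinh t_0).
\end{equation}
If $p$ is inward at all points of $\gamma$, then $\ip{\alpha\gamma(0)+\beta\gamma(l)-\kappa\gamma(t_0)}{p}\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the Klein model centered at $m$, write $M$ near $m$ as the graph of a convex function $h$. By Dini's theorem, $(h(tv)-h(0))/t$ converges as $t\downarrow0$, uniformly in the unit vector $v$. By convexity, so do the one-sided derivatives of $t\mapsto h(tv)$. Hence the direction of the lifted radial segment from $m$ to $c$ varies by $o(1)$.

(2) The nearest-point projection onto $X$ does not increase lengths, so $\gamma$ is shortest among curves that avoid $\inte X$. Put $u=\ip\gamma p$, and let $\psi\geq0$ be smooth with compact support in $(0,l)$. For small $\varepsilon>0$, the normalization of $\gamma-\varepsilon\psi p$ avoids $\inte X$. The variation field is $-\psi(p+u\gamma)$, so the first variation of length gives $-\int(\psi'u'+\psi u)\geq0$. Thus $u''\geq u$ as distributions, and $u$ lies below the solution $\bar u$ of $\bar u''=\bar u$ with the same end values. By \eqref{eq:kappa}, $\alpha u(0)+\beta u(l)=\kappa\bar u(t_0)\geq\kappa u(t_0)$.
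\end{proof}

\subsection{The bending locus and the proof framework}

From now on, $F:M_1\to M_2$ is an intrinsic isometry between convex hypersurfaces $M_i\subset\partial X_i$, with normal sets $\cN_i(\cdot)$. Its bending locus $Z$ is closed in $M_1$. Put
\[
\Delta(a,b)=\ip ab-\ip{F(a)}{F(b)},\qquad a,b\in M_1.
\]
Then $F$ agrees with an isometry of $\HH^n$ on a set $U$ if and only if $\Delta=0$ on $U\times U$.

For $x\in M_1\setminus Z$, exactly one isometry $g_x$ agrees with $F$ near $x$ and takes the germ of $X_1$ at $x$ to the germ of $X_2$ at $F(x)$. Indeed, if $M_1$ lies in a hyperplane near $x$, the second condition selects one of two extensions; otherwise the extension is unique and the second condition is automatic. Hence $g_x$ is locally constant on $M_1\setminus Z$. Since punctured neighborhoods in $M_1$ are connected, $Z$ has no isolated points.

\begin{lemma}\label{lem:twosets}
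If $\Delta=0$ on $U\times V$ for nonempty open sets $U,V\subset M_1$, then $U\cap Z=\varnothing$.
\end{lemma}

\begin{proof}
By Rademacher's theorem, there is a point $b\in V$ at which $M_1$ and $F$ are differentiable and $dF$ is isometric. Let $\nu\in\cN_1(b)$ and $\nu'\in\cN_2(F(b))$. The differential at $b$ of the homogeneous extension of $F$ is an isometry $\nu^\perp\to(\nu')^\perp$. Extend it to an isometry $g$ of $\HH^n$ by $g\nu=\nu'$. For $a\in U$, differentiating $\Delta(a,\cdot)=0$ at $b$ shows that $a$ and $g^{-1}F(a)$ have the same orthogonal projection to $\nu^\perp$. Both are unit timelike vectors, and by convexity both have nonnegative $\nu$-component. Hence $F(a)=ga$.
\end{proof}

\begin{lemma}\label{lem:compact3}
If $n=3$ and $Z$ is compact, then $Z=\varnothing$.
\end{lemma}

\begin{proof}
After intersecting $X_1$ with a large ball and shrinking $M_1$, we may assume that $\partial X_1$ is a sphere. Suppose that $Z\neq\varnothing$. Choose a compact subsurface of $M_1$ containing $Z$ in its interior, and let $P$ be a component of it that meets $Z$. Each component of $\partial X_1\setminus P$ is a disk, and $g_x$ is constant along its boundary circle. Extend $F|_P$ over each disk by this isometry. The resulting map $\partial X_1\to\HH^3$ agrees locally with $F$ or with an isometry. By Theorem \ref{thm:vH}, applied in the Klein model, it is a homeomorphism onto the boundary of a compact convex body. It preserves lengths, so Theorem \ref{thm:Milka} gives $P\cap Z=\varnothing$, a contradiction.
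\end{proof}

A subset of $M_1$ is \emph{flat} if it is convex in $\HH^n$ and $F$ agrees on it with an isometry of $\HH^n$. A \emph{contact set} at $z\in M_1$ is a set of the form
\[
Q=\{x\in M_1:\ip x\nu=\ip{F(x)}{\nu'}=0\},\qquad \nu\in\cN_1(z),\quad\nu'\in\cN_2(F(z)).
\]
The two functions defining $Q$ are nonnegative on $M_1$ and linear on flat sets. Therefore:
\begin{equation}\label{eq:face}
\text{a flat set whose relative interior meets $Q$ is contained in $Q$.}
\end{equation}

By a \emph{small ball} at $z$ we mean the intersection $N$ of $\partial X_1$ with a closed metric ball centered at $z$, such that $N\subset M_1$ and $\conv F(N)\cap\partial X_2\subset M_2$. Its interior and frontier $\partial N$ are taken in $M_1$. For every contact set $Q$ at $z$, the set $Q\cap N$ is flat. Indeed, for $a,b\in Q\cap N$, the segments $[a,b]$ and $[F(a),F(b)]$ lie in $M_1$ and $M_2$. Each is the unique shortest curve between its endpoints, so $F$ maps the first onto the second. If $M_i=\partial X_i$ for $i=1,2$, the same argument shows that $Q$ itself is flat.

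\begin{definition}
A closed subset $Y$ of $M_1$ is \emph{balanced} if each point of $Y$ lies in the relative interior of arbitrarily small flat simplices of positive dimension with vertices in $Y$.
\end{definition}

\begin{lemma}\label{lem:hull}
Let $Y$ be balanced, let $z\in Y$, and let $Q$ be a contact set at $z$.
\begin{enumerate}
\item If $N\subset M_1$ is a compact neighborhood of $z$, then $z\in\conv(Y\cap Q\cap\partial N)$. In particular, $Y$ is not compact.
\item If $M_1=\partial X_1$, then $z\in\conv\big(\overline{Y\cap Q}\cap\Lambda(X_1)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the compact set $Y\cap Q\cap N$. The extreme points of $\conv T$ belong to $T$. By \eqref{eq:face}, a point of $T\cap\inte N$ is interior to a simplex of positive dimension with vertices in $T$, so it is not extreme. Thus $\conv T=\conv(T\cap\partial N)$, which gives (1). For (2), apply the same argument to $T=\overline{Y\cap Q}$.
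\end{proof}

\section{Slices of an intrinsic isometry}\label{sec:slicing}

In this section $n\geq4$. A \emph{pair} is a couple $\xi=(p,q)$ of unit spacelike vectors. We regard it as the function
\[
\xi(x)=\ip xp+\ip{F(x)}q
\]
on $M_1$. Combining the coordinates of two isometric surfaces in this way is in the spirit of Pogorelov \cite{Pogorelov}. The pair is \emph{inward} at $x$ if $p$ is inward at $x$ and $q$ is inward at $F(x)$. A zero $x$ of $\xi$ is \emph{regular} if $\xi$ is inward at $x$ and takes negative values arbitrarily near $x$. Put
\[
\pr_p(x)=x-\ip xp\,p,\qquad \pi_p(x)=\frac{\pr_p(x)}{\sqrt{1+\ip xp^2}}.
\]
Thus $\pi_p$ is the orthogonal projection of $\HH^n$ onto $\HH^n\cap p^\perp\cong\HH^{n-1}$.

\subsection{Convexity of the slices}

On the open subset of $M_1$ where $p$ is inward, $\pi_p$ is injective, open, and locally bi-Lipschitz. The cone over this subset is a graph $\{u+f(u)p\}$ over an open subset of $p^\perp$, and $f$ is locally convex. Through this graph, we regard $\varphi(x)=\ip{F(x)}q$ also as a function of $u=\pr_p(x)$. Then $\xi=f+\varphi$.

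\begin{lemma}\label{lem:estimate}
Suppose that $\xi=(p,q)$ is inward at $m\in M_1$. Put
\[
s=\ip mp,\qquad s'=\ip{F(m)}q,\qquad \eta=\min_{\nu\in\cN_1(m)}\ip p\nu>0,
\]
and
\[
\Theta(m,\xi)=ss'+\sqrt{(1+s'^2)(1+s^2-\eta^2)}.
\]
Let $\theta>\max\{\Theta(m,\xi),0\}$, $h=\theta f+\varphi$, and $u=\pr_p(m)$. Then for each $e\in p^\perp$ and all sufficiently small $\tau>0$,
\[
h(u+\tau e)+h(u-\tau e)\geq2h(u).
\]
\end{lemma}

\begin{proof}
Write the points of the graph over $u\pm\tau e$ as $2\alpha a$ and $2\beta b$, with $a,b\in M_1$. By the convexity of $f$,
\[
\alpha a+\beta b=m+\delta p,\qquad\delta=\tfrac12\big(f(u+\tau e)+f(u-\tau e)\big)-f(u)\geq0.
\]
For small $\tau$, a shortest path $\gamma$ from $a$ to $b$ in $\partial X_1$ stays near $m$, and $F\circ\gamma$ is a shortest path in $\partial X_2$. With $\kappa$ and $t_0$ as in \eqref{eq:kappa}, put
\[
c=\gamma(t_0),\qquad w=\alpha a+\beta b-\kappa c=\delta p-(\kappa c-m).
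\]
Lemma \ref{lem:Liberman}(2), applied to $F\circ\gamma$ and $q$, gives $\alpha\varphi(a)+\beta\varphi(b)\geq\kappa\varphi(c)$. It therefore suffices to prove that, for small $\tau$,
\begin{equation}\label{eq:goal}
\theta\delta+\kappa\varphi(c)-\varphi(m)\geq0.
\end{equation}

Suppose that \eqref{eq:goal} fails along a sequence $\tau\to0$. Fix any norm $\|\cdot\|$ on $\RR^{1,n}$. Then $\mu=\delta+\|\kappa c-m\|$ is positive and tends to $0$. Along a subsequence,
\[
\delta/\mu\to\delta_0,\qquad(\kappa c-m)/\mu\to v_0,\qquad w/\mu\to w_0=\delta_0p-v_0,
\]
where $\delta_0+\|v_0\|=1$. Write $v_0=\lambda m+v_1$ with $v_1\perp m$. Then $(\kappa-1)/\mu\to\lambda$ and $(c-m)/\mu\to v_1$.

Let $T=\{v:\ip v\nu\geq0\text{ for all }\nu\in\cN_1(m)\}$, which is the closure of the set of inward vectors at $m$. It contains $\pm m$ and $\kappa c-m$, and hence $v_0$ and $v_1$. A vector $v$ that is inward at $m$ is inward along $\gamma$ for small $\tau$, and then $\ip wv\geq0$ by Lemma \ref{lem:Liberman}(2). Hence $\ip{w_0}v\geq0$ for all $v\in T$. In particular, $w_0\perp m$, and so
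\begin{equation}\label{eq:decomp}
\lambda=-s\delta_0,\qquad w_0+v_1=\delta_0(p+sm),\qquad\ip{w_0}{v_1}\geq0.
\end{equation}
Next, choose $\nu_c\in\cN_1(c)$. We may assume that $\nu_c\to\nu\in\cN_1(m)$. Since $\ip{\kappa c-m}{\nu_c}\leq0$, we have $\ip{v_0}\nu\leq0$. In the Euclidean space $m^\perp$, it follows that $|w_0|\geq\ip{w_0}\nu\geq\delta_0\eta$. Since $|p+sm|^2=1+s^2$, \eqref{eq:decomp} gives
\begin{equation}\label{eq:v1}
|v_1|^2\leq\delta_0^2(1+s^2)-|w_0|^2\leq\delta_0^2(1+s^2-\eta^2).
\end{equation}
If $\delta_0$ were $0$, then $v_0$ would be $0$ as well. So $\delta_0>0$.

The gradient of $\ip\cdot q$ on $\HH^n$ has length $\sqrt{1+s'^2}$ at $F(m)$, and $d(F(m),F(c))\leq d_{M_1}(m,c)$. By Lemma \ref{lem:Liberman}(1),
\[
\limsup\frac{|\varphi(c)-\varphi(m)|}\mu\leq\sqrt{1+s'^2}\,|v_1|.
\]
Together with \eqref{eq:decomp} and \eqref{eq:v1}, this yields
\[
\liminf\frac{\theta\delta+\kappa\varphi(c)-\varphi(m)}\mu\geq\theta\delta_0+\lambda s'-\sqrt{1+s'^2}\,|v_1|\geq\delta_0\big(\theta-\Theta(m,\xi)\big)>0,
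\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:slice}
Suppose that a pair $\xi_0$ is inward at $m$ and that $\xi_0(m)=0$. Then there are open neighborhoods $W$ of $m$ and $\cU$ of $\xi_0$ with the following property. If $\xi=(p,q)\in\cU$ is negative somewhere in $W$, then all points of $S_\xi=\{x\in W:\xi(x)=0\}$ are regular zeros, and:
\begin{enumerate}
\item The maps $\pi_p$ and $\pi_q\circ F$ send $S_\xi$ homeomorphically onto convex hypersurfaces of $\HH^{n-1}$, and $F_\xi=\pi_q\circ F\circ(\pi_p|_{S_\xi})^{-1}$ is an intrinsic isometry.
\item For $a,b\in S_\xi$, the map $F_\xi$ preserves the distance between $\pi_p(a)$ and $\pi_p(b)$ if and only if $\Delta(a,b)=0$.
\item Every simplex that is flat for $F_\xi$ is the projection of a simplex in $S_\xi$ that is flat for $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
At $(m,\xi_0)$ we have $s'=-s$, so $\Theta(m,\xi_0)<-s^2+(1+s^2)=1$. Since $\eta$ is lower semicontinuous, $\Theta$ is upper semicontinuous. Hence there are $\theta\in(0,1)$ and neighborhoods $W_1$ of $m$ and $\cU$ of $\xi_0$ such that every $\xi\in\cU$ is inward on $W_1$ and $\Theta<\theta$ on $W_1\times\cU$. Choose $W\subset W_1$ small, and shrink $\cU$, so that for each $\xi\in\cU$ the set $\pi_p(W)$ lies in an open metric ball $G\subset\pi_p(W_1)$.

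A continuous function on an interval is convex if it satisfies the midpoint inequality at each point for all small increments. So Lemma \ref{lem:estimate} and homogeneity show that $\theta f+\varphi$ is convex on the cone over $G$. Then $\xi=(1-\theta)f+(\theta f+\varphi)$ is convex there too. If $\xi$ takes a negative value, its zero set in $G$ is the frontier in $G$ of the nonempty open convex set $\{\xi<0\}$. Thus all zeros in $W$ are regular, and $\pi_p(S_\xi)$ is a convex hypersurface. After further shrinking $W$ and $\cU$, the same holds for $\pi_q(F(S_\xi))$ by symmetry.

A Lipschitz curve in either hypersurface comes from a Lipschitz curve $\gamma$ in $S_\xi$. Define $r$ by $\sinh r=\ip\gamma p=-\ip{F\circ\gamma}q$. In Fermi coordinates about the two hyperplanes, we have almost everywhere
\[
r'^2+\cosh^2r\,|(\pi_p\circ\gamma)'|^2=|\gamma'|^2=|(F\circ\gamma)'|^2=r'^2+\cosh^2r\,|(\pi_q\circ F\circ\gamma)'|^2.
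\]
This proves (1). Statement (2) follows from the identity
\[
\ip{\pi_pa}{\pi_pb}-\ip{\pi_qF(a)}{\pi_qF(b)}=\frac{\Delta(a,b)}{\sqrt{(1+\ip ap^2)(1+\ip bp^2)}},\qquad a,b\in S_\xi.
\]
Finally, on the cone over a simplex in $\pi_p(S_\xi)$, the function $(1-\theta)f=-(\theta f+\varphi)$ is both convex and concave. So $f$ is linear there, and the simplex lifts to a simplex. Now (3) follows from (2).
\end{proof}

Let $Z_\xi\subset S_\xi$ be the preimage under $\pi_p$ of the bending locus of $F_\xi$. By (2), it consists of the points that have no neighborhood $U$ in $S_\xi$ with $\Delta=0$ on $U\times U$. So $Z_\xi$ is closed in $W$, does not depend locally on the choice of $W$, and satisfies $Z_\xi\subset Z$.

\subsection{Slices detect bending}

\begin{proposition}\label{prop:detect}
Let $z\in Z$ be a regular zero of a pair $\xi$. Then there are pairs $\xi_k\to\xi$ and points $z_k\to z$ with $z_k\in Z_{\xi_k}$.
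\end{proposition}

\begin{proof}
Suppose not. Apply Proposition \ref{prop:slice} at $(z,\xi)$. Shrinking first $W$ and then $\cU$, we may assume that every $\xi'\in\cU$ is negative at a fixed point $o\in W$ and has $Z_{\xi'}=\varnothing$. Then $F_{\xi'}$ agrees with an isometry on each component of its domain. So $\Delta(a',b')=0$ whenever $a'$ and $b'$ lie in the same component of $S_{\xi'}$.

Fix an arc in $S_\xi$ from $z$ to a point $b\neq z$. The projected slices are zero sets of convex functions that depend continuously on $\xi'$ and are negative at the projection of $o$. They are therefore radial graphs about that point, and these graphs depend continuously on $\xi'$. Carrying the arc along, we see that if $\xi'$ is near $\xi$ and $a',b'\in S_{\xi'}$ are near $z,b$, then $a'$ and $b'$ lie in the same component of $S_{\xi'}$.

Write $\xi=(p,q)$. Since $\pi_p(z)\neq\pi_p(b)$, the vectors $z,b,p$ are linearly independent. By the implicit function theorem, for any $a',b'\in M_1$ near $z,b$ there is a unit vector $p'$ near $p$ with
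\[
\ip{a'}{p'}=\ip zp,\qquad\ip{b'}{p'}=\ip bp.
\]
Choose $q'$ near $q$ in the same way for $F(a')$ and $F(b')$. Then $a',b'\in S_{(p',q')}$, so $\Delta(a',b')=0$. Lemma \ref{lem:twosets} now gives $z\notin Z$, a contradiction.
\end{proof}

\section{The structure of the bending locus}\label{sec:structure}

\subsection{A maximum principle}

In this subsection, $M_1$ and $M_2$ are still arbitrary convex hypersurfaces.

\begin{proposition}\label{prop:balanced}
If $n\geq4$, then $Z$ is balanced.
\end{proposition}

\begin{proof}
We use induction on $n$. In dimension $n-1$, a compact bending locus is empty. For $n=4$ this is Lemma \ref{lem:compact3}, and for $n\geq5$ it follows from the induction hypothesis and Lemma \ref{lem:hull}(1).

Let $z\in Z$. Choose inward vectors $\nu\in\cN_1(z)$ and $\nu'\in\cN_2(F(z))$. The pair $\xi_0=(\nu,\nu')$ is nonnegative on $M_1$, and its zero set is a contact set $Q$ at $z$. Take $W$ and $\cU$ from Proposition \ref{prop:slice}, and let $N\subset W$ be any small ball at $z$. Since $Q\cap N$ is flat, by Carath\'eodory's theorem it suffices to show that $z\in\conv(Z\cap Q\cap\partial N)$.

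Suppose not. Then there is a vector $v\perp z$ with $\ip\cdot v>0$ on $Z\cap Q\cap\partial N$. Subtracting a multiple of $\nu$, we may assume that $v\perp\nu$. For $\varepsilon>0$, put $r=\sqrt{1+\varepsilon^2\ip vv}\geq1$, $p=(\nu+\varepsilon v)/r$, and $\xi=(p,\nu')$. Then $\xi(z)=0$ and
\[
r\xi\geq\xi_0+\varepsilon\ip\cdot v.
\]
By compactness, the right-hand side is positive on $Z\cap\partial N$ for small $\varepsilon$. So we can fix $\varepsilon$ such that $\xi$ belongs to the open set
\[
\cV=\{\xi'\in\cU:\xi'>0\text{ on }Z\cap\partial N\}.
\]

We claim that some pair in $\cV$ has a regular zero in $Z\cap\inte N$. By Proposition \ref{prop:slice}, it is enough to find one that vanishes at a point of $Z\cap\inte N$ and is negative at another point of $W$. Put $\xi^t=(p\cosh t+z\sinh t,\nu')$, so that $\xi^t(z)=-\sinh t$. Fix $t_1>0$ with $\xi^t\in\cV$ for $0\leq t\leq t_1$. Since $z$ is not isolated in $Z$, there is $z'\in Z\cap\inte N$ with $z'\neq z$ and $\xi^{t_1}(z')<0$. There are three cases.
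\begin{itemize}
\item If $\xi(z')<0$, then $\xi$ itself works.
\item If $\xi(z')>0$, then some $\xi^t$ with $0<t<t_1$ vanishes at $z'$, and it is negative at $z$.
\item If $\xi(z')=0$, we perturb $p$ within $z^\perp$ to reach the first case. This is possible because $\pi_p$ is injective on $W$, so that $z,z',p$ are linearly independent.
\end{itemize}

By the claim and Proposition \ref{prop:detect}, some $\xi'\in\cV$ is negative somewhere in $W$ and has $Z_{\xi'}\cap\inte N\neq\varnothing$. Since $Z_{\xi'}\subset Z\cap\{\xi'=0\}$ misses $\partial N$, the set $Z_{\xi'}\cap\inte N$ is compact. So the restriction of $F_{\xi'}$ to the projection of $S_{\xi'}\cap\inte N$ has a nonempty compact bending locus. This is impossible in dimension $n-1$.
\end{proof}

\begin{proposition}\label{prop:sections}
If $n\geq4$ and $E\subset\HH^n$ is a $k$-plane with $k\geq4$, then $Z\cap E$ is balanced.
\end{proposition}

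\begin{proof}
We use induction on $n$, and denote a plane and its linear span by the same letter. The case $n=4$ is Proposition \ref{prop:balanced}. Let $n\geq5$ and $z\in Z\cap E$.

Take a contact set $Q_0$ and a small ball $N_0$ at $z$. Let $L$ be the linear span of the smallest face of the flat set $Q_0\cap N_0$ containing $z$. A neighborhood of $z$ in $L\cap\HH^n$ is flat; let $g$ be an isometry that agrees with $F$ there. By \eqref{eq:face}, every flat simplex with $z$ in its relative interior lies in $L$, and $F=g$ on it. If $L\subset E$, Proposition \ref{prop:balanced} provides the required simplices at $z$. So assume that $L\not\subset E$.

Choose a unit vector $v\in L$ orthogonal to $L\cap E$. It is spacelike, since $z\in L\cap E$. All normals at $z$ are orthogonal to $L$, so there is a unit inward vector $p_0\perp L$ at $z$. Similarly, there is a unit inward vector $q_0\perp gL$ at $F(z)$. Put
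\[
p=\frac{p_0+v}{\sqrt2},\qquad q=\frac{q_0+gv}{\sqrt2},\qquad\xi=(p,q).
\]
Then $\xi$ is inward at $z$, and $\xi(x)=\sqrt2\,\ip xv$ at all points $x\in L$ where $F(x)=gx$. So $z$ is a regular zero of $\xi$.

The subspace $L_1=L\cap v^\perp$ lies in $p^\perp$, and $L\cap E$ has codimension at most $n-5$ in $L_1$. Hence
\[
E'=(L\cap E)\oplus(L_1^\perp\cap p^\perp)
\]
defines a plane of dimension at least $4$ in $\HH^n\cap p^\perp$, and $E'\cap L_1=L\cap E$.

Take $W$ from Proposition \ref{prop:slice} at $(z,\xi)$, and take $\xi_j=(p_j,q_j)\to\xi$ and $z_j\to z$ from Proposition \ref{prop:detect}. Choose planes $E_j\subset p_j^\perp$ through $\pi_{p_j}(z_j)$ with $E_j\to E'$. By the induction hypothesis for $F_{\xi_j}$ and Proposition \ref{prop:slice}(3), the set
\[
Y_j=Z_{\xi_j}\cap\pi_{p_j}^{-1}(E_j)
\]
is balanced for $F|_W$. Let $N\subset W$ be a small ball at $z$, and let $Q_j$ be a contact set at $z_j$. For large $j$, Lemma \ref{lem:hull}(1) shows that $z_j$ lies in the convex hull of at most $n+1$ points of $Y_j\cap Q_j\cap\partial N$. Pass to a subsequence along which these points and the normals defining $Q_j$ converge. We obtain a contact set $Q$ at $z$ such that
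\[
z\in\conv\big(Z\cap Q\cap\partial N\cap\{\xi=0\}\cap\pi_p^{-1}(E')\big).
\]
Thus $z$ is in the relative interior of a flat simplex of positive dimension with vertices in the set in parentheses. These vertices lie in $L$. Since $\xi$ vanishes at them, they lie in $L_1$, where $\pi_p$ is the identity. So they lie in $E'\cap L_1\subset E$. As $N$ was arbitrarily small, the proof is complete.
\end{proof}

\subsection{Complete planes in the bending locus}

Now let $M_i=\partial X_i$. For $z\in M_1$, let $\Phi(z)$ be the smallest face containing $z$ of a contact set at $z$. By \eqref{eq:face}, it is the union of all flat sets with $z$ in their relative interior, so it does not depend on the contact set. It is closed and flat. If $x$ is in the relative interior of $\Phi(z)$, then $\Phi(x)=\Phi(z)$. If $x$ is in its relative boundary, then $\Phi(x)$ is a face of $\Phi(z)$ of smaller dimension.

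\begin{lemma}\label{lem:edges}
Let $n\geq4$ and $z\in Z$. Then $\dim\Phi(z)\in\{n-3,n-2\}$. If $\dim\Phi(z)=n-3$, then $\Phi(z)$ is an $(n-3)$-plane contained in $Z$.
\end{lemma}

\begin{proof}
Dimension $n-1$ is excluded by the definition of $Z$. Let $P$ be the plane spanned by $\Phi(z)$. If $\dim P\leq n-4$, there is a $4$-plane $E$ with $E\cap P=\{z\}$, which contradicts Proposition \ref{prop:sections}.

Suppose that $\dim P=n-3$, and let $\ell\subset P$ be a geodesic through $z$. Choose a $4$-plane $E$ with $E\cap P=\ell$. For $x\in Z\cap\ell\cap\Phi(z)$, the simplices at $x$ given by Proposition \ref{prop:sections} lie in $E\cap\Phi(x)\subset\ell\cap\Phi(z)$. So each point of the nonempty closed set $Z\cap\ell\cap\Phi(z)$ is a limit of this set from both sides. Hence this set is all of $\ell$.
\end{proof}

\begin{lemma}\label{lem:ridges}
Suppose that $\dim\Phi(z)=n-2$ for all $z\in Z$. Then each $\Phi(z)$, $z\in Z$, is an $(n-2)$-plane contained in $Z$.
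\end{lemma}

\begin{proof}
For $z\in Z$, the relative boundary of $\Phi(z)$ misses $Z$ by hypothesis. Let $r(z)\in(0,\infty]$ be its distance from $z$. A limit of flat disks is flat, so the sets $\{r\geq c\}$ are closed. Let
\[
Z_*=\{z\in Z:z\text{ lies in the closure of }\Phi(z)\setminus Z\}.
\]
If $Z_*=\varnothing$, then $Z\cap\Phi(z)$ is open and closed in $\Phi(z)$ for each $z\in Z$. Then $\Phi(z)$ lies in $Z$ and has no relative boundary, as required. So suppose that $Z_*\neq\varnothing$.

By the Baire category theorem, applied to the closure of $Z_*$ in $Z$, there are $z_0\in Z_*$ and $\rho>0$ such that $r\geq2\rho$ at all points of $Z_*$ within distance $3\rho$ of $z_0$. We claim that
\begin{equation}\label{eq:uniform}
r(z)\geq2\rho\qquad\text{for all }z\in Z\text{ with }d(z,z_0)<\rho.
\end{equation}
Otherwise, a segment of length less than $2\rho$ joins $z$ to the relative boundary of $\Phi(z)$. The last point $z'$ of $Z$ on this segment belongs to $Z_*$ and satisfies $d(z',z_0)<3\rho$ and $r(z')<2\rho$, a contradiction.

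Radial projection from an interior point of $X_1$ onto an affine hyperplane of the Klein model gives a chart near $z_0$ in which segments are straight. Let $O$ be an open Euclidean ball about $z_0$ in this chart, with $\overline O$ at distance less than $\rho$ from $z_0$. Call the nonempty sets $\Phi(z)\cap O$, $z\in Z\cap\overline O$, the \emph{leaves}. By \eqref{eq:uniform}, each leaf is the full intersection of $O$ with a hyperplane of the chart. Distinct leaves are disjoint, and a limit of leaves that meets $O$ is a leaf. So the union of the leaves is closed in $O$, and it contains $Z\cap O$.

Call the components of its complement in $O$ the \emph{gaps}. The isometry $g_x$ is constant on each gap. If a leaf $\sigma$ meets the closure of a gap $G$, then $\sigma\subset\overline G$. Indeed, no other leaf can separate $\sigma$ from $G$, so every segment from a point of $G$ to a point of $\sigma$ stays in $G$ until its end.

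Since $z_0\in Z_*$, the leaf through $z_0$ contains a point outside $Z$. Let $V\subset O\setminus Z$ be a connected open neighborhood of this point, and let $g$ be the value of $g_x$ on $V$. Every leaf passing close enough to $z_0$ meets $V$. On such a leaf, $F$ agrees with an isometry, and it agrees with $g$ on a relatively open subset. So $F=g$ on the whole leaf. If a point $x$ close to $z_0$ lies in a gap $G$, then the segment from $x$ to $z_0$ contains a point of $\overline G$ on such a leaf. Hence $G$ meets $V$, and $F=g$ on $G$. Thus $F=g$ near $z_0$, contrary to $z_0\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Part (1) follows from Lemma \ref{lem:edges}. If some $z\in Z$ has $\dim\Phi(z)=n-3$, then (2) follows from the same lemma. Otherwise it follows from Lemma \ref{lem:ridges}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

In this section, $F:\partial X_1\to\partial X_2$ is an intrinsic isometry and $\Lambda_i=\Lambda(X_i)$. If $\partial X_1$ is connected and $Z=\varnothing$, then $g_x$ is a single isometry. It extends $F$ and takes $X_1$ to $X_2$. By Lemma \ref{lem:connected}, $\partial X_1$ is connected when $\Lambda_1$ is of circle type. So in each case we have to prove that $Z=\varnothing$.

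\subsection{Dimension at least five}

For a closed round ball $D\subset\Sph^{n-1}$, let $H_D$ be the closed half-space with ideal boundary $D$.

\begin{lemma}\label{lem:touch}
Let $X$ be a convex body, other than a half-space, with $\Lambda(X)$ of circle type. Then $H_D\subset\inte X$ for each ball component $D$, and the closure of a supporting hyperplane of $X$ meets each component of $\Lambda(X)$ in at most one point.
\end{lemma}

\begin{proof}
By convexity, $H_D\subset X$. A supporting hyperplane of $X$ through a point of $H_D$ also supports $H_D$. It then equals $\partial H_D$, which forces $X=H_D$. This proves the first statement. The second follows, because the geodesic joining two points of $D$ lies in $H_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose that $\Lambda_1$ is of circle type, $X_1$ is not a half-space, and $X_2$ is arbitrary. If $Z\neq\varnothing$, then $\partial X_1$ contains an $(n-3)$-plane by Theorem \ref{thm:structure}. This plane lies in a supporting hyperplane. Its ideal boundary is a sphere of dimension $n-4\geq1$, so it lies in one component of $\Lambda_1$. This contradicts Lemma \ref{lem:touch}.

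Now suppose that $X_1$ is a half-space and $\Lambda_2$ is of circle type. If $X_2$ is not a half-space, apply the first case to $F^{-1}$. If it is, then $F$ is an isometry between hyperplanes, and $Z=\varnothing$.
\end{proof}

Corollary \ref{cor:nosphere} follows from Theorem \ref{thm:structure}(2), since the ideal boundary of an $(n-3)$-plane is a round $(n-4)$-sphere. Corollary \ref{cor:hull} is Theorem \ref{thm:main1} applied to the two convex hulls.

\subsection{Dimension four}

Let $n=4$, and suppose that $\Lambda_1$ and $\Lambda_2$ are of circle type and that neither body is a half-space. Put $\Sigma_i=\partial X_i\cup\Lambda_i$. Call a component of $\Lambda_1$ \emph{active} if it meets the closure of $Z$, and a component of $\Lambda_2$ active if it meets the closure of $F(Z)$, the bending locus of $F^{-1}$. Let $A_i$ be the union of the active components of $\Lambda_i$. Only finitely many components have diameter above a given positive number, so $A_i$ is closed. It is therefore of circle type.

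\begin{lemma}\label{lem:extend}
The map $F$ extends to a homeomorphism $\Sigma_1\setminus A_1\to\Sigma_2\setminus A_2$, and $g_x$ extends to a locally constant function on $\Sigma_1\setminus(A_1\cup Z)$ such that $F=g_x$ near $x$.
\end{lemma}

\begin{proof}
Let $K$ be an inactive component of $\Lambda_1$. Let $B\supset K$ be an open round ball, and $H$ the open half-space facing $B$. If $B$ is close enough to $K$, then $B$ misses $A_1$ and, by Lemma \ref{lem:touch}, $H$ misses $Z$ and $\partial H$ meets $\inte X_1$. Radial projection from a point of $\partial H\cap\inte X_1$ identifies $H\cap\partial X_1$ with $B\setminus\Lambda_1$. This set is nonempty, and it is connected by Lemma \ref{lem:connected}. So $g_x$ has a constant value $g_K$ on $H\cap\partial X_1$.

Shrink $B$ so that the original set $H\cap\partial X_1$ has points on both sides of the new hyperplane $\partial H$. Then $g_K(\partial H)$ meets $\inte X_2$, so $g_KH\cap\partial X_2$ is connected as well. Its subset $g_K(H\cap\partial X_1)=F(H\cap\partial X_1)$ is open and closed in it, so the two sets coincide. As $g_K$ respects the sides, $g_K(H\cap X_1)=g_KH\cap X_2$. It follows that $g_K$ maps a neighborhood of $K$ in $\Sigma_1$ onto an open subset of $\Sigma_2$, and that $g_KK$ is an inactive component of $\Lambda_2$.

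Set $g_x=g_K$ and $F(x)=g_Kx$ for $x\in K$. If another component $K'$ meets $B$, then $H\cap\partial X_1$ accumulates on $K'$, so $g_{K'}=g_K$. Hence $g_x$ is locally constant. The same construction for $F^{-1}$ gives the inverse of the extension.
\end{proof}

Using the linear maps $g_x$, we extend $F$, and hence each pair $\xi$, continuously to the cone over $\Sigma_1\setminus A_1$. At ideal points, $\pi_p$ denotes the map on rays induced by $\pr_p$.

\begin{proposition}\label{prop:perfect}
No component of $A_1$ is isolated in $A_1$.
\end{proposition}

\begin{proof}
Suppose that $D_1$ is an isolated component of $A_1$. It defines an isolated end of $\Sigma_1\setminus A_1$. By Lemmas \ref{lem:connected} and \ref{lem:extend}, there is an isolated component $D_2$ of $A_2$ such that $x\to D_1$ if and only if $F(x)\to D_2$. By symmetry, we may assume that either $D_1$ is a point or both $D_1$ and $D_2$ are balls.

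Let $T\subset\Sigma_1$ be a $2$-sphere that projects radially onto a round sphere closely surrounding $D_1$. Let $R$ be the open region of $\Sigma_1$ between $D_1$ and $T$. We take $T$ so close to $D_1$ that $R\cup T$ misses $\conv(A_1\setminus D_1)$ and $F(R\cup T)$ misses $\conv(A_2\setminus D_2)$.

\medskip
\textbf{Step 1. The normals along $Z\cap R$.}
Let $\cL_i$ be the set of inner unit normals of those supporting hyperplanes of $X_i$ whose closures meet both $D_i$ and $A_i\setminus D_i$. These two sets are compact and disjoint, so $\cL_i$ is compact.

Let $z\in Z\cap R$, and let $Q$ be any contact set at $z$. By Proposition \ref{prop:balanced} and Lemma \ref{lem:hull}(2), $z$ lies in the relative interior of an ideal simplex $\sigma_z\subset Q$ with vertices in $A_1$. By the choice of $R$, one vertex lies in $D_1$. By Lemma \ref{lem:touch}, the others do not. Hence $\cN_1(z)\subset\cL_1$. In the same way, $\cN_2(F(z))\subset\cL_2$.

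\medskip
\textbf{Step 2. The choice of the slice.}
We claim that there is a nonempty open set of pairs $\xi=(p,q)$ such that
\begin{enumerate}
\item[(a)] $\ip p\cdot>0$ on $\cL_1$ and $\ip q\cdot>0$ on $\cL_2$;
\item[(b)] $\xi$ has one strict sign on $T$ and the opposite strict sign on $R$ near $D_1$.
\end{enumerate}

If $D_i$ is a ball, let $n_i$ be the inner unit normal of $H_{D_i}$. For $\nu\in\cL_i$, the half-space $\{\ip\cdot\nu\geq0\}$ contains $H_{D_i}$ and the two are tangent at infinity, so $\ip{n_i}\nu=1$. Thus all vectors near $n_i$ satisfy (a). Moreover, $\ip\cdot{n_i}<0$ on $\Sigma_i\setminus D_i$ by Lemma \ref{lem:touch}.

If $D_i$ is a point, represent it by a future null vector $v_i$, choose $o_i\in\inte X_i$, and for large $t$ put
\[
p_i^t=\frac{o_i-tv_i}{\sqrt{2t|\ip{o_i}{v_i}|-1}}.
\]
This unit spacelike vector satisfies (a), since $\ip{v_i}\nu=0<\ip{o_i}\nu$ for $\nu\in\cL_i$. The function $\ip\cdot{p_i^t}$ is negative near $D_i$. As $t\to\infty$, it tends to $+\infty$ uniformly on compact subsets of $\Sigma_i\setminus D_i$, with points normalized by $x_0=1$.

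If both $D_i$ are balls, let $p$ and $q$ be the inner normals of half-spaces over slightly larger concentric balls. Then both terms of $\xi$ are negative on $T$ and positive near $D_1$. If $D_1$ is a point, first fix $q$ satisfying (a) such that $\ip\cdot q<0$ near the frontier of $D_2$ in $\Sigma_2$. For this, take some $p_2^t$ if $D_2$ is a point, and the inner normal of the half-space over a slightly smaller concentric ball otherwise. Then take $p=p_1^t$ with $t$ so large that $\xi>0$ on $T$. Both terms of $\xi$ are negative near $D_1$. In either case, all requirements are strict inequalities on compact sets, so they persist under perturbation. This proves the claim.

\medskip
\textbf{Step 3. The slice is bent.}
For such a pair, $S=\{x\in R:\xi(x)=0\}$ is compact by (b). Each $z\in Z\cap S$ is a regular zero. Indeed, $\xi$ is inward at $z$ by Step 1 and (a). It is linear on the flat set $\sigma_z$ and nonzero near the vertex in $D_1$, so it changes sign at $z$.

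Moreover, $Z\cap S\neq\varnothing$. Otherwise, let $Y$ be the set of points of $Z\cap R$ where $\xi$ has the same sign as near $D_1$. It is open and closed in $Z$, and hence balanced. It is nonempty because $D_1$ is active, and all its ideal limit points lie in $D_1$. By Lemmas \ref{lem:hull}(2) and \ref{lem:touch}, a point of $Y$ would lie in the convex hull of a single ideal point, which is absurd.

By Proposition \ref{prop:detect}, we may perturb $\xi$, keeping (a) and (b), so that $S$ contains a point of $Z_\xi$. Let $S_0$ be the component of $S$ containing this point.

\medskip
\textbf{Step 4. The slice is convex.}
We claim that near each $x\in S_0$, the map $\pi_p$ sends $S$ homeomorphically onto an open subset of the boundary of a three-dimensional convex set in the closed Klein ball of $p^\perp$. For $x\in Z$ this is Proposition \ref{prop:slice}.

Let $x\notin Z$, and let $C$ be the component of $S_0\setminus Z$ containing $x$. Since $S_0$ is a continuum and $S_0\cap Z$ is nonempty and closed, the closure of $C$ meets $Z$. By Step 3 and Proposition \ref{prop:slice}, $C$ therefore contains a regular zero $y\in\partial X_1$ of $\xi$. On a neighborhood of $C$ in $\Sigma_1$, the map $F$ agrees with the single isometry $g=g_y$. There we have
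\[
\xi=\ip\cdot w,\qquad w=p+g^{-1}q.
\]
Both $p$ and $g^{-1}q$ are inward at $y$, and so is $w$. In particular, $w$ is nonzero and orthogonal to $y$, so
\[
2\ip wp=2+2\ip p{g^{-1}q}=\ip ww>0.
\]
The function $\ip\cdot w$ takes negative values on $X_1$ because $y$ is regular, and it is positive at $y+tw$ for $t>0$. Hence $w^\perp$ meets $\inte X_1$, and near $x$ the set $S$ is the relative boundary of the three-dimensional convex set $\overline{X_1}\cap w^\perp$. Since $\ip wp\neq0$, the map $\pr_p:w^\perp\to p^\perp$ is a linear isomorphism. This proves the claim.

It follows that $S_0$ is a closed surface and is open in $S$. By Theorem \ref{thm:vH}, $\pi_p$ maps $S_0$ homeomorphically onto the boundary of a three-dimensional convex set. By symmetry, so does $\pi_q\circ F$. Let $U\subset S_0\cap\partial X_1$ be an open neighborhood of $Z\cap S_0$ in $S_0$ consisting of regular zeros. Then $\pi_p(U)$ and $\pi_q(F(U))$ are convex surfaces in $\HH^3$, and $F_\xi$ is an intrinsic isometry between them. Its bending locus $\pi_p(Z_\xi\cap S_0)$ is compact and nonempty. This contradicts Lemma \ref{lem:compact3}.
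\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose that $Z\neq\varnothing$. By Theorem \ref{thm:structure}, both $Z$ and $F(Z)$ contain complete geodesics.

Assume first that one of the bodies, say $X_1$, is a half-space. Then $\partial X_2$ has one end, so $\Lambda_2$ is connected. Since $\partial X_2$ contains a complete geodesic, Lemma \ref{lem:touch} shows that $X_2$ is a half-space too. But then $Z=\varnothing$.

So neither body is a half-space, and Proposition \ref{prop:perfect} applies. The set $A_1$ is nonempty, because $Z$ contains a complete geodesic. Its space of components is a countable compact Hausdorff space, and has an isolated point by the Baire category theorem. This contradicts Proposition \ref{prop:perfect}.
\end{proof}

\end{document}
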